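\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dpm}{\{1,-1\}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\infl}{\mathbb{I}}
\newcommand{\AS}{\mathbb{AS}}
\newcommand{\NS}{\mathbb{NS}}
\newcommand{\GNS}{\mathbb{GNS}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Bound on the Sensitivity of\\ Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the sensitivity bounds of Harsha, Klivans and Meka
for polynomial threshold functions. If $f$ is the sign of a real polynomial of
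degree $d$ on the $n$-dimensional hypercube, we show that
\begin{itemize}
\item $f$ has average sensitivity at most $(2^d-1)\,n^{1-1/(2d)}$;
\item $f$ has noise sensitivity at most $(2^d-1)\,(2\delta)^{1/(2d)}$ at every
noise rate $\delta$.
\end{itemize}
The original bounds have $1/(4d+6)$ in place of $1/(2d)$.

The proof is an induction on the degree. It uses only (i) the variance of a sum
of independent signs and (ii) Peres' bucketing argument, which we include. It
needs no hypercontractivity, invariance principle, anti-concentration, Fourier
analysis or linear algebra.

A Fourier version of the same induction bounds the average sensitivity by
$O(\sqrt n\,(20\ln^2 n)^{d-1})$. Our bounds are weaker than the recent bound
$8d\sqrt n$ of OpenAI; the contribution is the simplicity of the proof.
\end{abstract}

\section{Introduction}

\subsection{Background}
A Boolean function $f$ is a \emph{polynomial threshold function} (PTF) of degree
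$d$ if $f=\sign(P)$ for a real polynomial $P$ of degree at most $d$. How often
does such a function change value when its input is disturbed? Average
sensitivity measures this for the flip of a single bit, and noise sensitivity for
independent flips of all the bits. Gotsman and Linial~\cite{GL} conjectured that
the average sensitivity is $O(d\sqrt n)$.

The first sublinear bounds for every fixed degree were proved by Harsha, Klivans
and Meka~\cite{HKM} and, independently, by Diakonikolas, Raghavendra, Servedio and
Tan~\cite{DRST}. The main theorem of~\cite{HKM} bounds the noise sensitivity at
rate $\delta$ by $2^{O(d)}\delta^{1/(4d+6)}$, and hence the average sensitivity by
$2^{O(d)}n^{1-1/(4d+6)}$. In this paper we derive that theorem, with a better
exponent, from two short probabilistic lemmas.

\subsection{Main Definitions and Results}
Throughout, $n,d\ge1$, and we write $c_d=2^d-1$.

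\begin{definition}[Boolean noise sensitivity]
Let $X$ be uniform in $\dpm^n$. A \emph{$\delta$-perturbation} $Z$ of $X$ is
obtained by flipping each coordinate independently with probability $\delta$. For
$f:\dpm^n\to\dpm$, set $\NS_\delta(f)=\Pr[f(X)\ne f(Z)]$.
\end{definition}

\begin{definition}[Gaussian noise sensitivity]\label{def:gns}
Let $X,Y$ be independent standard Gaussian vectors in $\R^n$, and let
$Z=(1-\delta)X+\sqrt{2\delta-\delta^2}\,Y$. For $f:\R^n\to\dpm$, set
$\GNS_\delta(f)=\Pr[f(X)\ne f(Z)]$.
\end{definition}

\begin{theorem}[Boolean noise sensitivity]\label{thm:bns}
Every degree $d$ PTF $f:\dpm^n\to\dpm$ satisfies, for all $0<\delta<1$,
\[ \NS_\delta(f)\le c_d\,(2\delta)^{1/(2d)}. \]
\end{theorem}

The Gaussian bound follows by the central limit theorem.

\begin{theorem}[Gaussian noise sensitivity]\label{thm:gns}
Every degree $d$ PTF $f:\R^n\to\dpm$, multilinear or not, satisfies, for all
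$0<\delta<1$,
\[ \GNS_\delta(f)\le c_d\,\delta^{1/(2d)}. \]
\end{theorem}

\begin{definition}[average sensitivity]
Let $x^{(i)}$ denote $x$ with its $i$th coordinate flipped. For $f:\dpm^n\to\dpm$
and uniform $X$, the \emph{influence} of coordinate $i$ is
$\infl_i(f)=\Pr[f(X)\ne f(X^{(i)})]$, and $\AS(f)=\sum_i\infl_i(f)$.
\end{definition}

\begin{theorem}[average sensitivity]\label{thm:as}
Every degree $d$ PTF $f:\dpm^n\to\dpm$ satisfies
\[ \AS(f)\le c_d\,n^{1-1/(2d)}. \]
\end{theorem}

These three theorems imply Theorems~1.3, 1.4 and~1.6 of~\cite{HKM}, respectively,
for all values of the parameters. The constants there are also $2^{O(d)}$, and the
exponents are $1/(4d+6)$ on the hypercube and $1/(2d+1)$ in Gaussian space.

With one more page, the method reaches the optimal exponent $1/2$ up to an
arbitrarily small loss. The theorems above do not depend on this refinement.

\begin{theorem}[a second bound]\label{thm:second}
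Let $0<\gamma\le1/2$ and $0<\delta<1$. Every degree $d$ PTF $f:\dpm^n\to\dpm$
satisfies
\[ \AS(f)\le(20/\gamma^2)^{d-1}\,n^{1/2+\gamma}
\qquad\text{and}\qquad
\NS_\delta(f)\le(20/\gamma^2)^{d-1}\,(2\delta)^{1/2-\gamma}. \]
For $n\ge8$, the choice $\gamma=1/\ln n$ gives
$\AS(f)\le e\sqrt n\,(20\ln^2n)^{d-1}$.
\end{theorem}

\subsection{Signs of Derivatives -- the key lemma}
The main new step bounds the \emph{average} sensitivity of a PTF by the
\emph{noise} sensitivity of PTFs of smaller degree.

\begin{lemma}\label{lem:key}
Let $P$ be a multilinear polynomial, and define $f=\sign(P)$ and
$f_i=\sign(\partial P/\partial x_i)$ on $\dpm^n$. For every $0<\rho\le1$,
\[ \AS(f)\le\sqrt{n/\rho}+2\sum_{i=1}^n\NS_{\rho/2}(f_i). \]
\end{lemma}

\subsection{Related Work}
The main proofs in~\cite{HKM,DRST} reduce to regular polynomials by means of
hypercontractivity and random restrictions. They then apply the invariance
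principle and the Carbery--Wright anti-concentration bound. Kane~\cite{Kane14},
also using regularity and invariance, improved the average sensitivity bound to
$\sqrt n\,(\log n)^{O(d\log d)}2^{O(d^2\log d)}$. Theorem~\ref{thm:second} has a
better dependence on $d$ than this. For Gaussian noise, Kane~\cite{Kane11} had
already given a short proof of the optimal bound $O(d\sqrt\delta)$. We include
Theorem~\ref{thm:gns} only to recover that part of~\cite{HKM} as well.

The strongest bound known is $\AS(f)\le8d\sqrt n$, due to OpenAI~\cite{OAI}, and
its proof is also self-contained. It builds an operator from polynomials
orthogonal for the weight $|P|$, and estimates its commutators in the operator and
Hilbert--Schmidt norms. It then counts sensitive edges with an anticommutator,
whose norm is controlled by a coupling inequality. Finally, it passes to noise
sensitivity by bucketing. We keep only this last step, and replace all the others
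by Lemma~\ref{lem:key} and a short induction. The price is a weaker bound.

The closest earlier argument is the combinatorial proof of
$\AS(f)=O(n^{1-1/2^d})$ in~\cite[Section~8]{HKM}; see
also~\cite[Theorem~1.2]{DRST}. From it we take the functions $f_i$, the idea of
correlating $f$ with $\sum_ix_if_i$, and the induction on the degree. The
bucketing argument (Lemma~\ref{lem:bucket}) is due to Peres~\cite{Peres} for
halfspaces and to~\cite{DRST} for PTFs. Studying a PTF on one block of coordinates
at a time is also a feature of~\cite{Kane14}. To our knowledge,
Lemma~\ref{lem:key}, its Fourier analogue Lemma~\ref{lem:cs}, and the use of
bucketing inside the induction are new.

\subsection{Proof Outline}
In a halfspace, each coordinate pushes the function in a fixed direction, and for
this reason any $k$ coordinates have total influence at most $\sqrt k$. In a PTF,
coordinate $i$ pushes in the direction $f_i(x)$, which varies with $x$. But $f_i$
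has smaller degree, so by induction it is stable under noise. If we free only a
sparse random set of coordinates, then most of their directions are nearly
determined by the remaining coordinates, and the halfspace argument applies up to
a small error. This is Lemma~\ref{lem:key}. Bucketing converts the resulting bound
on average sensitivity into a bound on noise sensitivity, which feeds the next
step of the induction.

The combinatorial proof in~\cite{HKM} uses only $\AS(f_i)$, and its exponent is
halved at each step. Its main lemma is shown there to be tight when the $f_i$ are
parities of about $\sqrt n$ variables. Such parities have the average sensitivity
of majority but are much more sensitive to noise, so a noise sensitivity
hypothesis excludes them. Indeed, if the exponent in degree $d-1$ is $\alpha$,
balancing the two terms in Lemma~\ref{lem:key} gives an exponent $\alpha'$ with
$1/\alpha'=1/\alpha+2$. This leads to $1/(2d)$ rather than $1/2^d$.

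\section{Learning Theory Applications}\label{sec:learn}
The learning results of~\cite{HKM} use the sensitivity bounds as a black box, so
they carry over. We recall the case of the hypercube. Suppose that every function
in a class is within $L_2$ distance $\eps$ of a polynomial of degree $k$. Kalai,
Klivans, Mansour and Servedio~\cite{KKMS} show that the class is then agnostically
learnable under the uniform distribution, with expected excess error $\eps$, in
time $\mathrm{poly}(n^k/\eps)$. By the standard inequality~\eqref{eq:tail} below,
the Fourier truncation of $f$ to degree $k$ has squared error at most
$4\,\NS_{1/(2k)}(f)$. For degree $d$ PTFs, Theorem~\ref{thm:bns} therefore allows
$k=O_d(\eps^{-4d})$, and Theorem~\ref{thm:second} with $\gamma=1/4$ allows
$k=2^{O(d)}\eps^{-8}$. A smaller degree is obtained in~\cite{OAI}.

\section{Organization}
Sections~\ref{sec:notation}--\ref{sec:bns} contain the entire proof of
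Theorems~\ref{thm:bns} and~\ref{thm:as}. Section~\ref{sec:gns} deduces
Theorem~\ref{thm:gns}, and Section~\ref{sec:second} proves
Theorem~\ref{thm:second}.

\section{Notation and Preliminaries}\label{sec:notation}
We write $[n]=\{1,\dots,n\}$ and set $\sign(0)=1$. (The opposite convention is
covered by replacing $f$ and $P$ with $-f$ and $-P$.) On the hypercube $x_i^2=1$,
so we may take $P$ to be multilinear without raising its degree. If $f=\sign(P)$
has degree $d$, then $f_i=\sign(\partial P/\partial x_i)$ is a PTF of degree $d-1$
that does not depend on $x_i$.

The discrete derivative $D_if(x)=\frac12x_i\,(f(x)-f(x^{(i)}))$ is half the change
in $f$ as $x_i$ goes from $-1$ to $1$. Thus $\infl_i(f)=\ex|D_if(X)|$. Since $P$
is affine in $x_i$ with slope $\partial P/\partial x_i$, and $\sign$ is
nondecreasing,
\begin{equation}\label{eq:dir}
D_if(x)\in\{0,\,f_i(x)\}\qquad\text{for all }x\in\dpm^n.
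\end{equation}

\section{Signs of Derivatives of PTFs}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $S\subseteq[n]$. Let $X$ be uniform, and obtain $Z$ from $X$ by replacing the
coordinates in $S$ with fresh uniform signs. Given $Z$, the bits $(X_i)_{i\in S}$
are still independent and uniform. By~\eqref{eq:dir},
\[ |D_if(X)|\le D_if(X)\,f_i(Z)+2\cdot\mathbf 1[f_i(X)\ne f_i(Z)]. \]
For $i\in S$, the pairs $(X,Z)$ and $(X^{(i)},Z)$ have the same distribution, so
$\ex[D_if(X)f_i(Z)]=\ex[f(X)X_if_i(Z)]$. Taking expectations and summing over
$i\in S$,
\begin{equation}\label{eq:block}
\sum_{i\in S}\infl_i(f)\le\ex\Bigl|\sum_{i\in S}X_if_i(Z)\Bigr|
+2\sum_{i\in S}\Pr[f_i(X)\ne f_i(Z)].
\end{equation}
Given $Z$, the sum inside the absolute value consists of $|S|$ independent uniform
signs. Its second moment is $|S|$, so the first term on the right is at most
$\sqrt{|S|}$.

Now let $S$ contain each coordinate independently with probability $\rho$, so that
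$Z$ is a $(\rho/2)$-perturbation of $X$. Because $f_i$ ignores coordinate $i$, the
event $f_i(X)\ne f_i(Z)$ is independent of the event $i\in S$.
Averaging~\eqref{eq:block} over $S$ and using $\ex\sqrt{|S|}\le\sqrt{\rho n}$, we
get
\[ \rho\,\AS(f)\le\sqrt{\rho n}+2\rho\sum_{i=1}^n\NS_{\rho/2}(f_i). \]
Dividing by $\rho$ proves the lemma.
\end{proof}

\section{Noise Sensitivity and Average Sensitivity of PTFs}\label{sec:bns}
We first prove the bucketing lemma, and then alternate it with
Lemma~\ref{lem:key}.

\begin{lemma}[bucketing~\cite{Peres,DRST}]\label{lem:bucket}
Let $f:\dpm^n\to\dpm$ be a degree $d$ PTF, let $0<\delta<1$, and let
$m\le1/\delta$ be a positive integer. Then some degree $d$ PTF $g$ on $m$
variables satisfies $\NS_\delta(f)\le\AS(g)/m$.
\end{lemma}

\begin{proof}
Give the coordinates $i\in[n]$ independent labels $b(i)\in\{0,1,\dots,m\}$, where
each nonzero label has probability $\delta$. Let $U\in\dpm^n$ be uniform and
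independent of $b$. For $y\in\dpm^m$, put $y_0=1$ and
\[ g(y)=f(U_1y_{b(1)},\dots,U_ny_{b(n)}). \]
For every outcome of $U$ and $b$, this is a degree $d$ PTF. Fix $y$ and $j\in[m]$.
The point $(U_iy_{b(i)})_{i\in[n]}$ is uniform and independent of $b$, and
flipping $y_j$ flips exactly those of its coordinates that have label $j$. This is
a $\delta$-perturbation, so $\Pr_{U,b}[g(y)\ne g(y^{(j)})]=\NS_\delta(f)$.
Averaging over $y$ and summing over $j$ gives $\ex_{U,b}\AS(g)=m\,\NS_\delta(f)$,
and some outcome is at least the mean.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bns} and~\ref{thm:as}]
In any given degree $d$, Theorem~\ref{thm:as} implies Theorem~\ref{thm:bns}.
Indeed, Lemma~\ref{lem:bucket} with $m=\lfloor1/\delta\rfloor\ge1/(2\delta)$ gives
\[ \NS_\delta(f)\le c_d\,m^{-1/(2d)}\le c_d\,(2\delta)^{1/(2d)}. \]
We prove Theorem~\ref{thm:as} by induction on $d$. If $d=1$, the $f_i$ are
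constant, and Lemma~\ref{lem:key} with $\rho=1$ gives $\AS(f)\le\sqrt n$. If
$d\ge2$, take $\rho=n^{-(d-1)/d}$. By Lemma~\ref{lem:key} and
Theorem~\ref{thm:bns} in degree $d-1$,
\[ \AS(f)\le\sqrt{n/\rho}+2n\,c_{d-1}\,\rho^{1/(2d-2)}
=(1+2c_{d-1})\,n^{1-1/(2d)}=c_d\,n^{1-1/(2d)}.\qedhere \]
\end{proof}

\section{Gaussian Noise Sensitivity of PTFs}\label{sec:gns}
We use the standard simulation of Gaussians by sums of bits;
see~\cite[Chapter~11]{OD}.

\begin{proof}[Proof of Theorem~\ref{thm:gns}]
Let $f=\sign(P)$, where we may assume that $P$ is not the zero polynomial. For
$u\in\dpm^{n\times k}$, let $s_k(u)\in\R^n$ be the sum of the $k$ columns of $u$
divided by $\sqrt k$. Then $f\circ s_k$ is a degree $d$ PTF on $nk$ bits.

Let $U\in\dpm^{n\times k}$ be uniform and let $V$ be a $(\delta/2)$-perturbation
of $U$, so that $\ex[U_{ij}V_{ij}]=1-\delta$. By the multivariate central limit
theorem, $(s_k(U),s_k(V))$ converges in distribution to the pair $(X,Z)$ of
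Definition~\ref{def:gns}. The indicator of $f(x)\ne f(z)$ is continuous wherever
$P(x)P(z)\ne0$. This holds almost surely at $(X,Z)$, since the zero set of $P$ has
Lebesgue measure zero. Hence, by Theorem~\ref{thm:bns},
\[ \GNS_\delta(f)=\lim_{k\to\infty}\NS_{\delta/2}(f\circ s_k)
\le c_d\,\delta^{1/(2d)}.\qedhere \]
\end{proof}

\section{Average Sensitivity of PTFs: A Second Bound}\label{sec:second}
Lemma~\ref{lem:key} uses the stability of the $f_i$ at one noise rate. To prove
Theorem~\ref{thm:second}, we use all noise rates, and also the stability of $f$
itself. Write $f(x)=\sum_{S\subseteq[n]}\hat f(S)\prod_{i\in S}x_i$, and define
\[ H(f)=\sum_{S\subseteq[n]}\sqrt{|S|}\,\hat f(S)^2. \]
(An equivalent quantity is bounded for rational functions, by a different method,
in~\cite{Gre}.)

\begin{lemma}\label{lem:cs}
With $f$ and $f_i$ as in Lemma~\ref{lem:key},
$\AS(f)^2\le H(f)\sum_{i=1}^n(1+H(f_i))$.
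\end{lemma}

\begin{proof}
By~\eqref{eq:dir} and Plancherel's identity,
$\infl_i(f)=\ex[D_if\cdot f_i]=\sum_{S\not\ni i}\hat f(S\cup\{i\})\,\hat f_i(S)$.
Summing over $i$ and applying Cauchy--Schwarz,
\[ \AS(f)^2\le
\Bigl(\sum_i\sum_{S\not\ni i}\frac{\hat f(S\cup\{i\})^2}{\sqrt{|S|+1}}\Bigr)
\Bigl(\sum_i\sum_{S\not\ni i}\sqrt{|S|+1}\,\hat f_i(S)^2\Bigr). \]
Each set $T$ occurs $|T|$ times as $S\cup\{i\}$, so the first factor equals
$H(f)$. In the second, use $\sqrt{|S|+1}\le1+\sqrt{|S|}$ and
$\sum_S\hat f_i(S)^2=1$.
\end{proof}

\begin{lemma}\label{lem:H}
Every $f:\dpm^n\to\dpm$ satisfies
$H(f)\le4\sum_{m=1}^nm^{-1/2}\,\NS_{1/(2m)}(f)$.
\end{lemma}

\begin{proof}
Expanding $\NS_\delta(f)=\frac12(1-\ex[f(X)f(Z)])$ in the Fourier basis gives the
familiar estimate (see~\cite{OD})
\begin{equation}\label{eq:tail}
\NS_{1/(2m)}(f)=\frac12\sum_S\bigl(1-(1-1/m)^{|S|}\bigr)\hat f(S)^2
\ge\frac14\sum_{|S|\ge m}\hat f(S)^2.
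\end{equation}
Multiply by $4m^{-1/2}$, sum over $m\in[n]$, and use
$\sum_{m=1}^{|S|}m^{-1/2}\ge\sqrt{|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix $N\ge1$. Let $B_d$ be the maximum of $\AS(f)/n^{1/2+\gamma}$ over the finitely
many degree $d$ PTFs on $1\le n\le N$ variables. The function $x_1$ on one
variable shows that $B_d\ge1$, and Theorem~\ref{thm:as} then gives $B_1=1$.

Let $f$ be a degree $d$ PTF on $n\le N$ variables. For $m\in[n]$,
Lemma~\ref{lem:bucket} gives $\NS_{1/(2m)}(f)\le B_d\,m^{\gamma-1/2}$. So, by
Lemma~\ref{lem:H},
\[ H(f)\le4B_d\sum_{m=1}^nm^{\gamma-1}\le4B_d\,n^\gamma/\gamma. \]
For $d\ge2$, the same bound holds for each $H(f_i)$ with $B_{d-1}$ in place of
$B_d$, and thus $1+H(f_i)\le5B_{d-1}n^\gamma/\gamma$. Applying Lemma~\ref{lem:cs}
to an $f$ that attains the maximum $B_d$,
\[ B_d^2\,n^{1+2\gamma}\le\frac{4B_d\,n^\gamma}{\gamma}\cdot n\cdot
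\frac{5B_{d-1}\,n^\gamma}{\gamma}. \]
Hence $B_d\le(20/\gamma^2)B_{d-1}$, and so $B_d\le(20/\gamma^2)^{d-1}$. As $N$ was
arbitrary, this proves the bound on $\AS(f)$. The bound on $\NS_\delta(f)$ follows
from Lemma~\ref{lem:bucket} with $m=\lfloor1/\delta\rfloor\ge1/(2\delta)$.
\end{proof}

\end{document}
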